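\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Gevrey well-posedness along a geodesic]{A Short Proof of Gevrey Well-Posedness for the Vlasov-Poisson System along a Geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the local existence theorem of Diacu, Ibrahim, Lind, and Shen for the Vlasov-Poisson system on a geodesic of $\mathbb S^2$ or $\mathbb H^2$. One bilinear estimate for a weighted sum of derivatives covers both geometries, every Gevrey index $s\ge1$, and data of any size. In the analytic case the solution starts with the full radius of the data. For $s>1$ it starts with any smaller radius, and we show that this restriction cannot be removed.
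\end{abstract}

\maketitle

\section{Introduction}

A collisionless system of stars confined to a geodesic of the sphere $\mathbb S^2$ or of the hyperbolic plane $\mathbb H^2$ is described by a distribution function $f(t,x,v)$, with $(x,v)\in I\times\R$, that satisfies
\begin{equation}\label{vp}
\partial_tf+v\partial_xf+F\partial_vf=0,\qquad F=W*\partial_x\rho,\qquad \rho=\int_\R f\,dv.
\end{equation}
In the spherical case $I=\R/2\pi\mathbb Z$ and $W(x)=\frac1{2\pi}\log|\cot\frac x2|$, while in the hyperbolic case $I=\R$ and $W(x)=\frac1{2\pi}\log|\coth\frac x2|$. F.~Diacu, S.~Ibrahim, C.~Lind, and S.~Shen derived this model in 2015. The subject of the present paper is their local existence theorem in Gevrey classes, \cite[Theorem 5.1]{DILS}.

Their proof adapts the method that P.-E.~Jabin and A.~Nouri introduced in 2011 for the Vlasov equation with Dirac potential \cite{JN}, a method also used in \cite{BFJJ,AMT}. Other routes to short-time analytic bounds are due to C.~Mouhot and C.~Villani \cite[Section 9]{MV} and to E.~Grenier and T.~Nguyen \cite{GN}. The latter argument, based on generator functions, is the shortest we know, but it concerns analytic data and norms built on the Fourier transform in $x$. R.~Velozo Ruiz propagated Gevrey regularity for the Newtonian kernel by combining Sobolev theory with Fourier commutator estimates \cite{V}, and Y.-P.~Choi and I.-J.~Jeong developed the local theory of classical solutions for Riesz kernels \cite{CJ}. None of these works states its results in the Gevrey spaces of \cite{DILS}, which use supremum norms and require no decay in $x$.

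The argument in \cite{DILS} develops a calculus for generalized derivatives with respect to the Gevrey radius. It then sums an infinite family of differential inequalities, estimates the resulting multiple series case by case, and repeats the estimates for differences of solutions. The contraction condition reached at the end holds only for small data. We replace all this with one inequality between numerical weights, Lemma \ref{weights}(ii). Given that inequality, the Leibniz rule and the method of characteristics bound the Picard iterates in a few lines, and their convergence has to be checked only in $L^\infty$. No Fourier analysis, Sobolev theory, or abstract Cauchy-Kovalevskaya theorem is involved.

Several ingredients are borrowed. The velocity weight, the iteration scheme, and the polynomials $w_n$ below come from \cite{JN,DILS}. Our exponential factor in time is a form of the classical shrinking radius \cite{N}, and we take the supremum in time before summing, as J.-Y.~Chemin and N.~Lerner do \cite{CL}. The bound on the force is a logarithmic estimate of the kind used in \cite{BKM}, and the convergence argument is that of V.~Yudovich \cite{Y}.

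Two points in the statement of \cite[Theorem 5.1]{DILS} need attention. First, its proof divides the distribution function by an integrable weight $\alpha(v)$, which the statement does not mention. Some decay is needed even to define $\rho$, as the datum $2+\cos x$ shows, so we make the weight explicit. Second, the statement involves an initial radius $\lambda_0$ at which the norm of the datum is finite. Such radii form an interval. We prove the theorem for all of them, with the exception of the right endpoint when $s>1$, and in that case we show that it is false.

In Section 2 we recall the function spaces. In Section 3 we state and prove the theorem. Section 4, which is not needed for the proof, contains the counterexample at the endpoint.

\section{Background}

We write $\|\cdot\|$ for the supremum norm in $(x,v)$. For a multi-index $\beta=(k,l)$ we set $\partial^\beta=\partial_x^k\partial_v^l$, $\beta!=k!\,l!$, $|\beta|=k+l$, and $\jb\beta=1+|\beta|$. The letter $\iota$ stands for either of the multi-indices $(1,0)$ and $(0,1)$.

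Fix $s\ge1$. Given $\lambda_0,K>0$, let $\lambda(t)=\lambda_0-(1+K)t$. After collecting the terms that contain the same derivative, the two functionals of \cite[Section 5]{DILS} read
\[
H_u(t)=\sum_\beta P_{|\beta|}(\lambda(t))\frac{\|\partial^\beta u(t)\|}{\beta!^s},\qquad
\tilde H_u(t)=\sum_\beta \tilde P_{|\beta|}(\lambda(t))\frac{\|\partial^\beta u(t)\|}{\beta!^s},
\]
where
\[
P_n(\lambda)=\sum_{a=0}^n\binom na^{s}\frac{\lambda^{n-a}}{a!^s},\qquad
\tilde P_n(\lambda)=\sum_{a=0}^n a^{2s}(a+1)^{s-1}\binom na^{s}\frac{\lambda^{n-a}}{a!^s}.
\]
Let $0<T\le\lambda_0/(1+K)$. A function $u$ with $0<h_0:=H_u(0)<M$ belongs to $\mathcal H_{T,M}$ if
\begin{equation}\label{class}
\sup_{0\le t\le T}H_u(t)\le M\quad\text{and}\quad
\int_0^T\tilde H_u(t)\,dt\le\frac{\log(M/h_0)}{18^s\|W\|_{L^1}}.
\end{equation}
Such a function is of Gevrey class $G^s$ as long as $\lambda(t)>0$. We denote by $X_\lambda$ the space of smooth functions $u(x,v)$ with $\sum_\beta P_{|\beta|}(\lambda)\|\partial^\beta u\|/\beta!^s<\infty$, so $h_0<\infty$ means that $u(0)\in X_{\lambda_0}$.

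Since $\binom na\le n^a/a!$, we have $P_n(\lambda)\le\lambda^n\sum_a(z^a/a!)^{2s}$ with $z=\sqrt n\,\lambda^{-1/(2s)}$. Hence
\begin{equation}\label{Psize}
\lambda^n\le P_n(\lambda)\le\lambda^ne^{C_\lambda\sqrt n},\qquad \tilde P_n\le(n+1)^{3s}P_n.
\end{equation}
We reserve the symbol $w_n(\lambda)=\sum_a\binom na\lambda^{n-a}/a!$ for the polynomial $P_n$ of the case $s=1$. Differentiation and Pascal's rule give
\begin{equation}\label{wfacts}
w_n'=nw_{n-1},\qquad \lambda w_{n-1}\le w_n\le(1+\lambda)w_{n-1}.
\end{equation}
The identity $a\binom na=n\binom{n-1}{a-1}$ shows that $\tilde P_n=nw_{n-1}$ when $s=1$.

By a \emph{classical solution} of \eqref{vp} on $[0,T]$ we mean a $C^1$ solution, integrable in $v$, for which $\partial_x\rho$ is continuous and bounded. A \emph{weight} is a smooth, positive, integrable function $\alpha(v)$. With $\gamma=\alpha'/\alpha$ and $f=\alpha g$, system \eqref{vp} becomes
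\begin{equation}\label{geq}
\partial_tg+v\partial_xg+F(\partial_vg+\gamma g)=0,
\end{equation}
where $F=F[g]:=W*\partial_x\int_\R\alpha g\,dv$.

We will assume that $\gamma\in X_\lambda$ for a suitable $\lambda$. By \eqref{Psize}, this holds for $\alpha=1/(R^2+v^2)$ whenever $R>\lambda$. It is also implied, for every $\lambda$, by the condition on $\gamma$ in \cite[Proposition 5.2]{DILS}, which bounds all derivatives of $\gamma$ by one constant.

\section{Local well-posedness}

With these notations, the result takes the following form.

\begin{thm}\label{main}
Let $s\ge1$ and $0<\lambda_0\le\lambda_*$, with $\lambda_0<\lambda_*$ if $s>1$. Let $\alpha$ be a weight with $\gamma\in X_{\lambda_*}$, and let $f_i=\alpha g_i$ with $0\ne g_i\in X_{\lambda_*}$. Then there are $K,T,M>0$ such that \eqref{vp} has a unique classical solution $f$ on $[0,T]$ with $f(0)=f_i$, and both $f$ and $g=f/\alpha$ belong to $\mathcal H_{T,M}$.
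\end{thm}

We first introduce the norm in which the proof takes place. If $s=1$, put $\mu=\lambda_0$ and $\delta=1$. If $s>1$, choose $\mu$ and $0<\delta\le1$ such that
\begin{equation}\label{mu}
\lambda_0e^{2s\delta}<\mu<\lambda_*.
\end{equation}
For $\beta=(k,l)$ and $n=|\beta|$, define
\[
Q_\beta=\prod_{i=1}^k\max(i,\delta n)\prod_{i=1}^l\max(i,\delta n),\qquad
b_\beta=\frac{w_n(\mu)}{n+1}\left(\frac{n+1}{Q_\beta}\right)^{s-1}.
\]
The number $Q_\beta$ is a substitute for $\beta!$ that changes only by a bounded factor when a $v$-derivative is traded for an $x$-derivative. Each of its two products equals the corresponding factorial times a term $(\delta n)^a/a!$ of the exponential series, so
\begin{equation}\label{Qsize}
\beta!\le Q_\beta\le e^{2\delta n}\beta!.
\end{equation}

Let $0<\tau\le1$. We call a function on $[0,\tau]\times I\times\R$ \emph{regular} if it is continuous and bounded together with each of its $(x,v)$-derivatives. For such a function we set
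\[
[u]_\beta=\sup_{0\le t\le\tau}e^{-|\beta|t/\tau}\frac{\|\partial^\beta u(t)\|}{\beta!},\qquad
N_0(u)=\sum_\beta b_\beta[u]_\beta,\qquad
N_1(u)=\sum_\beta\jb\beta b_\beta[u]_\beta.
\]
If $u\in X_{\lambda_*}$ does not depend on time, then $N_1(u)$ is finite and independent of $\tau$. Indeed, $\jb\beta b_\beta=P_n(\lambda_0)$ if $s=1$, whereas $\jb\beta b_\beta\le C\lambda_*^n/\beta!^{s-1}$ if $s>1$, by \eqref{Psize}, \eqref{mu}, and \eqref{Qsize}. In particular, $N_1(g_i)$ and $N_1(\gamma)$ are finite.

\subsection{Preliminary estimates}
In this subsection the constants $C$ depend only on $s,\mu,\delta$, and $\alpha$, and $\asymp$ means that each side is at most $C$ times the other. The first lemma contains all the combinatorics that we need.

\begin{lem}\label{weights}
For all multi-indices $\beta,\beta'$ and both choices of $\iota$,
\begin{enumerate}
\item[(i)] $b_{\beta+\beta'}\le Cb_\beta b_{\beta'}$;
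\item[(ii)] $b_{\beta+\beta'}\le Cb_\beta b_{\beta'+\iota}$ if $\beta\ne0$;
\item[(iii)] $b_\beta\le C\jb\beta^{s-1}b_{\beta+\iota}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $b_\beta=\omega_{|\beta|}r_\beta^{s-1}$, where $\omega_n=w_n/(n+1)$, $w_n=w_n(\mu)$, and $r_\beta=\jb\beta/Q_\beta$. In passing from $Q_\beta$ to $Q_{\beta+\iota}$, each of the $n=|\beta|$ old factors is multiplied by a number in $[1,1+1/n]$, and one new factor appears, which lies in $[\delta\jb\beta,\jb\beta]$. Together with \eqref{wfacts}, this gives
\begin{equation}\label{step}
\omega_{n+1}\asymp\omega_n,\qquad r_{\beta+\iota}\asymp r_\beta/\jb\beta,
\end{equation}
and (iii) follows. It is enough to prove (i) and (ii) for $\omega$ and $r$ separately.

Since $\binom{a+a'}a\ge2^{\min(a,a')}$ and $2^{-a}\le3(a+1)^{-2}$, Vandermonde's identity yields
\[
w_{n+n'}\le3\sum_{a,a'}\binom na\frac{\mu^{n-a}}{a!}\binom{n'}{a'}\frac{\mu^{n'-a'}}{a'!}
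\left(\frac1{(a+1)^2}+\frac1{(a'+1)^2}\right).
\]
Moreover,
\[
\sum_{a=0}^n\binom na\frac{\mu^{n-a}}{a!\,(a+1)^2}
=\frac1{n+1}\sum_{a=0}^n\binom{n+1}{a+1}\frac{\mu^{n-a}}{(a+1)!}\le\frac{w_{n+1}}{n+1}\le C\omega_n.
\]
Thus $w_{n+n'}\le C(\omega_nw_{n'}+w_n\omega_{n'})=C(n+n'+2)\omega_n\omega_{n'}$. This is (i) for $\omega$, and (ii) for $\omega$ follows from \eqref{step}.

A factor by factor comparison shows that $Q_\beta Q_{\beta'}\le Q_{\beta+\beta'}$, so
\[
r_{\beta+\beta'}\le\frac{\jb{\beta+\beta'}}{\jb\beta\jb{\beta'}}\,r_\beta r_{\beta'},
\]
which implies (i) for $r$. If $|\beta'|\le|\beta|$, the right hand side is at most $2r_\beta r_{\beta'}/\jb{\beta'}\le Cr_\beta r_{\beta'+\iota}$, which is (ii). If $|\beta'|>|\beta|\ge1$, pick a multi-index $\iota'\le\beta$ of length one and apply the case just proved to the pair $(\beta'+\iota',\beta-\iota')$. We obtain $r_{\beta+\beta'}\le Cr_{\beta'+\iota'}r_\beta$, and $r_{\beta'+\iota'}\asymp r_{\beta'+\iota}$ by \eqref{step}.
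\end{proof}

The Leibniz rule gives $[uh]_\beta\le\sum_{\beta'+\beta''=\beta}[u]_{\beta'}[h]_{\beta''}$, so (i) implies that
\begin{equation}\label{alg}
N_j(uh)\le CN_j(u)N_j(h),\qquad j=0,1.
\end{equation}
The next lemma is the only place where we use the explicit form of $W$.

\begin{lem}\label{force}
If $u\in C^1(I)$ and its derivative are bounded, then
\begin{equation}\label{log}
\|W*u'\|\le C\big(p\|u\|+e^{-p}\|u'\|\big)\quad\text{for all }p\ge1.
\end{equation}
If $h$ is regular, then so is $F[h]$, and $N_0(F[h])\le CN_1(h)$.
\end{lem}

\begin{proof}
The kernel $W$ is integrable, with logarithmic singularities at $0$ and, in the spherical case, at $\pi$. The integral of $|W|$ over the $e^{-2p}$-neighbourhood of these points is at most $Cpe^{-2p}\le Ce^{-p}$. The rest of $I$ consists of two intervals, on each of which $W$ is monotone and $|W|\le Cp$. Integrating by parts on these intervals, we obtain \eqref{log}.

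The function $F=F[h]$ is regular because $W$ and $\alpha$ are integrable. Taking $u=\partial_x^j\int\alpha h\,dv$ and $p=j+1$ in \eqref{log}, we get
\[
[F]_{j,0}\le C(j+1)\big([h]_{j,0}+e^{-j}[h]_{j+1,0}\big).
\]
By Lemma \ref{weights}(iii), $e^{-j}b_{j,0}\le Cb_{j+1,0}$. It remains to multiply by $b_{j,0}$ and sum over $j$.
\end{proof}

For regular $h$, let $\Phi(h)$ be the solution $g$ of the linear equation \eqref{geq} with $F=F[h]$ and $g(0)=g_i$. The flow of the vector field $(v,F)$ exists on $[0,\tau]$, and each of its $(x,v)$-derivatives of positive order is bounded. The method of characteristics therefore shows that $\Phi(h)$ is well defined and regular. We now come to the main estimate.

\begin{lem}\label{bound}
Let $A=2N_1(g_i)$. If $\tau$ is small enough, then $N_1(\Phi(h))\le A$ for every regular $h$ with $N_1(h)\le A$.
\end{lem}

\begin{proof}
Let $g=\Phi(h)$, $F=F[h]$, and $\beta=(k,l)$. Differentiating \eqref{geq}, we find
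\[
(\partial_t+v\partial_x+F\partial_v)\partial^\beta g
=-l\,\partial_x^{k+1}\partial_v^{l-1}g-\sum_{j=1}^k\binom kj\partial_x^jF\,\partial_x^{k-j}\partial_v^{l+1}g-\partial^\beta(\gamma Fg).
\]
At time $t\le\tau$, the right hand side is bounded in absolute value by $\beta!\,e^{|\beta|t/\tau}R_\beta$, where
\[
R_\beta=(k+1)[g]_{k+1,l-1}+e\sum_{j=1}^k[F]_{j,0}\,(l+1)[g]_{k-j,l+1}+[\gamma Fg]_\beta,
\]
the first term being absent if $l=0$. Since $\int_0^te^{|\beta|t'/\tau}dt'\le2\tau e^{|\beta|t/\tau}/\jb\beta$, integration along the characteristics gives
\begin{equation}\label{key}
\jb\beta[g]_\beta\le\jb\beta[g_i]_\beta+2\tau R_\beta.
\end{equation}
We multiply \eqref{key} by $b_\beta$ and sum over $|\beta|\le n$. For the first two terms of $R_\beta$ we use
\[
b_{k,l}\le Cb_{0,1}b_{k+1,l-1},\qquad b_{k,l}\le Cb_{j,0}b_{k-j,l+1},
\]
both of which are cases of Lemma \ref{weights}(ii). For the third we use the Leibniz rule and Lemma \ref{weights}(i). Only derivatives of $g$ of order at most $n$ occur, so the finite number $S_n=\sum_{|\beta|\le n}\jb\beta b_\beta[g]_\beta$ satisfies
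\[
S_n\le\frac A2+C\tau\big(1+N_0(F)+N_0(\gamma F)\big)S_n\le\frac A2+C\tau(1+A)S_n,
\]
by \eqref{alg} and Lemma \ref{force}. If $C\tau(1+A)\le1/2$, then $S_n\le A$ for every $n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $\tau$ as in Lemma \ref{bound}. From now on the constants may also depend on bounds for the solutions involved, but not on $p$.

\smallskip
\emph{Existence.} Suppose that $g$ and $\bar g$ are $C^1$ solutions of \eqref{geq} with the same datum and with bounded continuous forces $F$ and $\bar F$. Then
\[
(\partial_t+v\partial_x+\bar F\partial_v+\gamma\bar F)(\bar g-g)=(F-\bar F)(\partial_vg+\gamma g).
\]
If $g$ and $\partial_vg$ are bounded, integration along the characteristics of $\bar F$, which exist by Peano's theorem, gives
\begin{equation}\label{diff}
\|\bar g(t)-g(t)\|\le C\int_0^t\|\bar F-F\|\,dt'.
\end{equation}

Let $g^0=g_i$ and $g^{m+1}=\Phi(g^m)$. By Lemma \ref{bound}, $N_1(g^m)\le A$. Hence each derivative of $g^m$, as well as $F[g^m]$, is bounded uniformly in $m$. Put
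\[
d(t)=\limsup_{m,m'\to\infty}\ \sup_{t'\le t}\|g^m(t')-g^{m'}(t')\|.
\]
By \eqref{diff}, \eqref{log}, and Fatou's lemma, this bounded nondecreasing function satisfies
\begin{equation}\label{yud}
d(t)\le C\int_0^t\big(p\,d(t')+e^{-p}\big)\,dt'\quad\text{for all }p\ge1.
\end{equation}
If $d(t_0)=0$, Gronwall's lemma gives $d(t)\le Ce^{-p}e^{Cp(t-t_0)}$ for $t\ge t_0$. Letting $p\to\infty$, we see that $d(t)=0$ for $t\le t_0+1/(2C)$. Starting from $t_0=0$, finitely many steps show that $d(\tau)=0$.

So $g^m$ converges uniformly to a function $g$. The inequality $\|\partial^\iota u\|^2\le4\|u\|\,\|\partial^{2\iota}u\|$, applied repeatedly, shows that every $(x,v)$-derivative converges uniformly too. Consequently $g$ is regular, $N_1(g)\le A$, and we can pass to the limit in the time-integrated equation. Thus $f=\alpha g$ is a classical solution of \eqref{vp} on $[0,\tau]$.

\smallskip
\emph{Uniqueness.} Another classical solution $\bar f$ with the same datum has a bounded continuous force. Along its characteristics $\bar f$ is constant, while $\log\alpha(v)$ changes by a bounded amount because $\gamma$ is bounded. Hence $\bar g=\bar f/\alpha$ is bounded. By \eqref{diff} and \eqref{log}, the function $d(t)=\sup_{t'\le t}\|\bar g(t')-g(t')\|$ satisfies \eqref{yud}, so it vanishes.

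\smallskip
\emph{The bound on $f$.} The weight $\alpha$ is bounded, since $\alpha'=\gamma\alpha$ is integrable, and by induction so is each of its derivatives. The same equation gives $l[\alpha]_{0,l}\le\sum_{j<l}[\gamma]_{0,l-1-j}[\alpha]_{0,j}$. By Lemma \ref{weights}(i),
\[
\sum_{l\le n}l\,b_{0,l}[\alpha]_{0,l}\le C\sum_{l\le n}b_{0,l}[\alpha]_{0,l},
\]
with $C$ independent of $n$. The terms with $l\ge2C$ on the right are absorbed by the left hand side, so $N_1(\alpha)<\infty$. Then $N_1(f)<\infty$ by \eqref{alg}.

\smallskip
\emph{Membership in $\mathcal H_{T,M}$.} Let $u$ be $f$ or $g$. It is enough to find $K$ and $T_1\le\tau$, independent of this choice, such that $H_u$ is bounded and $\tilde H_u$ is integrable on $[0,T_1]$. Indeed, we can then take $M$ strictly larger than both bounds, and \eqref{class} holds for small $T$ because the integral tends to $0$ with $T$.

If $s=1$, take $1+K=2(1+\lambda_0)/\tau$, and define $T_1<\tau$ by $\lambda(T_1)=\lambda_0/2$. By \eqref{wfacts}, $w_n'\ge nw_n/(1+\lambda_0)$ on $(0,\lambda_0]$. For $t\le T_1$ we therefore have
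\[
P_n(\lambda(t))\le e^{-2nt/\tau}w_n(\lambda_0),\qquad
\tilde P_n(\lambda(t))\le\frac{2n}{\lambda_0}e^{-2nt/\tau}w_n(\lambda_0).
\]
With $n=|\beta|$, we have $\|\partial^\beta u(t)\|/\beta!\le e^{nt/\tau}[u]_\beta$ and $w_n(\lambda_0)=\jb\beta b_\beta$. It follows that $H_u(t)\le N_1(u)$ and $\int_0^{T_1}\tilde H_u\,dt\le2\tau N_1(u)/\lambda_0$.

If $s>1$, take $K=1$ and $T_1=\min(\delta\tau,\lambda_0/4)$. For $t\le T_1$, the inequality $w_n(\mu)\ge\mu^n$ and \eqref{Qsize} give
\[
\frac{\|\partial^\beta u(t)\|}{\beta!^s}\le\frac{e^{\delta n}[u]_\beta}{\beta!^{s-1}}\le\left(\frac{e^{2s\delta}}\mu\right)^n\jb\beta b_\beta[u]_\beta.
\]
By \eqref{Psize} and \eqref{mu}, $P_n(\lambda_0)+\tilde P_n(\lambda_0)\le C(\mu e^{-2s\delta})^n$. Hence $H_u+\tilde H_u\le CN_1(u)$ on $[0,T_1]$, and the theorem is proved. \hfill$\square$

\begin{rem}
The only property of the datum used above is $N_1(g_i)<\infty$. The conclusion therefore also holds for the Maxwellian-type data $f_i=e^{-v^2}u$, $u\in X_{\lambda_*}$, suggested in \cite{DILS}. To see this, take $\alpha=1/(R^2+v^2)$ with $R>\lambda_*$. The function $(R^2+v^2)e^{-v^2}$ lies in every $X_\lambda$ by Cauchy's estimates, so \eqref{alg} applies.
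\end{rem}

\section{The endpoint radius}

We finally show that Theorem \ref{main} does not extend to $\lambda_0=\lambda_*$ when $s>1$. The discrepancy with \cite{DILS} can be traced to the proof of Lemma 5.2 there, which treats $\partial_\lambda$ as if it were the operator $\lambda^n\mapsto n^s\lambda^{n-1}$. The two agree only for $s=1$.

\begin{prop}
Let $s>1$, $\lambda_0>0$, and $\alpha=1/(1+v^2)$. There is a function $g_i(v)\ge0$ such that $\gamma$, $g_i$, and $f_i=\alpha g_i$ belong to $X_{\lambda_0}$ and the following holds. For all $K>0$ and $0<T\le\lambda_0/(1+K)$, the unique classical solution $f=\alpha g$ on $[0,T]$ with datum $f_i$ satisfies
\[
\int_0^T\tilde H_f\,dt=\int_0^T\tilde H_g\,dt=\infty.
\]
\end{prop}

\begin{proof}
Pascal's rule gives $P_n(\lambda_0)\le BP_{n-1}(\lambda_0)$ with $B=2^s(1+\lambda_0)$, and the identity $a\binom na=n\binom{n-1}{a-1}$ gives $\tilde P_n\ge n^sP_{n-1}$. Since $\lambda(t)\ge(1-t/T)\lambda_0$, we obtain
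\begin{equation}\label{lower}
\int_0^T\tilde P_n(\lambda(t))\,dt\ge\tilde P_n(\lambda_0)\int_0^T\Big(1-\frac tT\Big)^ndt\ge\frac T{2B}\,n^{s-1}P_n(\lambda_0).
\end{equation}
Consider the entire functions
\[
E(\xi)=\sum_{n\ge0}P_n(\lambda_0)\frac{\xi^n}{n!^s},\qquad
E_*(\xi)=\sum_{n\ge0}n^{s-1}P_n(\lambda_0)\frac{\xi^n}{n!^s}.
\]
All the coefficients of $E$ are positive and $n^{s-1}\to\infty$, so $E_*(\xi)/E(\xi)\to\infty$ as $\xi\to+\infty$. For $j\ge1$, choose $\xi_j>0$ with $E_*(\xi_j)\ge2^jE(\xi_j)$, and set
\[
c_j=\frac{2^{-j}}{E(\xi_j)},\qquad \varphi(v)=\sum_{j\ge1}c_j\cos\Big(\xi_jv+\frac\pi4\Big),\qquad g_i=1+\varphi.
\]
As $\sum_jc_jE(\xi_j)=1$, we have $\varphi\in X_{\lambda_0}$ and $g_i\ge0$. The bounds $\|\alpha^{(l)}\|\le l!$ and $\|\gamma^{(l)}\|\le2\,l!$ place $\alpha$ and $\gamma$ in every $X_\lambda$. The Leibniz rule shows that $\alpha\varphi\in X_{\lambda_0}$, because $P_n(\lambda_0)\le B^lP_{n-l}(\lambda_0)$ and $\sum_lB^l/l!^{s-1}<\infty$.

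The datum does not depend on $x$, so $f=f_i$ is a stationary solution. It is the only classical solution, by the uniqueness argument of Section 3, which needs only the boundedness of $\gamma$, $g_i$, and $g_i'$.

Now $\varphi^{(n)}(0)=\cos(\frac\pi4+\frac{n\pi}2)\sum_jc_j\xi_j^n$ changes sign when $n$ changes by $2$, and $\alpha=1-v^2+v^4-\cdots$ near $0$. All nonzero terms in the Leibniz formula for $(\alpha\varphi)^{(n)}(0)$ thus have the same sign, whence
\[
|(\alpha\varphi)^{(n)}(0)|\ge|\varphi^{(n)}(0)|=\frac1{\sqrt2}\sum_jc_j\xi_j^n.
\]
For $u=\varphi$ and $u=\alpha\varphi$, inequality \eqref{lower} then yields
\[
\int_0^T\tilde H_u\,dt\ge\frac T{2\sqrt2\,B}\sum_jc_jE_*(\xi_j)=\infty.
\]
The same integral is finite for $u=1$ and $u=\alpha$, by \eqref{Psize}. It is therefore infinite for $g=1+\varphi$ and for $f=\alpha+\alpha\varphi$.
\end{proof}

\end{document}
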